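\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{Navier-Stokes flow past a rigid body:\\
attainability from slowly decaying data\\
and the exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Finn's starting problem in a 3-dimensional exterior domain. The
steady flow $u_s$ is only assumed to be energy stable, and the initial velocity
$u_0$ may be arbitrarily large. For every $u_0\in L^2+L^4$ we construct a weak
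solution for which $\|u(t)-u_s\|_\infty$ tends to zero in time average, with
the rate $t^{-1/2}$ for every $u_0\in L^{3,\infty}$. For such data we show
that $\|u(t)-u_s\|_\infty=o(t^{-\beta})$, $1/2\le\beta<1$, if and only if the
heat flow of $u_0$ has the same property. If $u_0\in L^{3/2}\cap L^2$, in
particular if the fluid starts from rest, we find the asymptotic profile and
prove that $t\|u(t)-u_s\|_\infty$ has a positive limit determined by the force
on the body. In the absence of lift, this limit is the drag divided by $4\pi$
times the speed of the body.
\end{abstract}

\section{Introduction and results}\label{intro}

A rigid body translates with prescribed velocity $-\eta(t)$ through a viscous
incompressible fluid. Seen from the body, the fluid fills a fixed exterior
domain $\Omega\subset\R^3$ with smooth boundary, and its velocity $u$ and
pressure $p$ satisfy
\begin{equation}\label{NS}
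\begin{split}
&\partial_tu+u\cdot\nabla u=\Delta u-\nabla p-\eta\cdot\nabla u,\qquad\dv u=0,\\
&u|_{\partial\Omega}=-\eta,\qquad u\to0\ \ (|x|\to\infty),\qquad u(\cdot,0)=u_0.
\end{split}
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{data}
\begin{split}
&\eta:[0,\infty)\to\R^3\ \mbox{is Lipschitz},\qquad
\eta(t)=u_\infty\ \mbox{ for $t\ge T_0$},\\
&\dv u_0=0,\qquad \nu\cdot(u_0+\eta(0))|_{\partial\Omega}=0,
\end{split}
\end{equation}
where $T_0\ge1$ and $\nu$ is the unit normal pointing out of $\Omega$. The
expected limit of $u(t)$ is a solution, with $\nabla u_s\in L^2(\Omega)$, of
\begin{equation}\label{NS-s}
\begin{split}
&u_s\cdot\nabla u_s=\Delta u_s-\nabla p_s-u_\infty\cdot\nabla u_s,
\qquad\dv u_s=0,\\
&u_s|_{\partial\Omega}=-u_\infty,\qquad u_s\to0\ \ (|x|\to\infty).
\end{split}
\end{equation}
We speak of the starting problem if $u_\infty\ne0$. If $u_\infty=0$, we take
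$u_s=0$ and speak of the landing problem.

Finn \cite{F} asked whether $u_s$ is attained when both the body and the fluid
start from rest. The difficulty is that $u_s\notin L^2(\Omega)$. After a
partial answer by Heywood \cite{He}, the problem was solved for small
$u_\infty$ by Galdi, Heywood and Shibata \cite{GHS}. Hishida and Maremonti
\cite{HM} then admitted large initial motions. For small $u_\infty$,
$\eta=h(t)u_\infty$, and every $u_0$ in the closure $L^{3,\infty}_0$ of
$C_0^\infty$ in the weak-$L^3$ space $L^{3,\infty}$, they found a weak solution
with
\begin{equation}\label{old}
\|u(t)-u_s\|_\infty=O(t^{-1/2}),
\end{equation}
and they treated the landing problem as well. They asked what happens for
general $u_0\in L^{3,\infty}$, where their construction of the solution breaks
down. They also asked whether $O$ can be replaced by $o$, and suggested a way
to do so. Recently Palma \cite{P} obtained \eqref{old} for small $u_\infty$ and
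$u_0\in L^p$, $2<p<3$. For $u_0=0$ and small $u_\infty$, the best rate known to
us is $O(t^{-3/4+\varepsilon})$, due to Takahashi \cite{T1}, \cite{T2}. It is
the rate dictated by the summability of $u_s$, and was thought in \cite{T1} to
be sharp. The transition between two small steady flows was studied by Galdi
and Hishida \cite{GH}.

Our aim is to enlarge the class of data beyond the scale-critical one and to
determine the true rate. In place of the smallness of $u_\infty$ we assume the
classical condition of energy stability: there is $\mu\in[0,1)$ such that
\begin{equation}\label{ES}
\int_\Omega(\varphi\cdot\nabla\varphi)\cdot u_s\,dx\le\mu\|\nabla\varphi\|_2^2
\qquad\mbox{for all solenoidal $\varphi\in C_0^\infty(\Omega)$}.
\end{equation}
By the Sobolev and Hardy inequalities, this holds if
$\|u_s\|_3<\sqrt3(\pi/2)^{2/3}$ or $\sup|x||u_s(x)|<1/2$. In particular it holds
for small $u_\infty$, since then $\|u_s\|_3\le C|u_\infty|^{1/2}$, see
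\cite[(3.1)]{HM}. For the landing problem it is void.

We extend $u_0$ by zero, denote by $e^{t\Delta}$ the heat semigroup on $\R^3$,
and set
\begin{gather*}
[z]_\beta=\limsup_{t\to\infty}t^\beta\|z(t)\|_\infty\in[0,\infty],\qquad
\ell(u_0)=\limsup_{t\to\infty}t^{1/8}\|e^{t\Delta}u_0\|_4,\\
m(u_0;t)=t^{-1/2}\int\min\{|u_0|^2,\,t|u_0|^4\}\,dx.
\end{gather*}
Weak solutions are understood in the sense of Definition \ref{def-weak}. As in
\cite{HM}, they are sums of an explicit field and a Leray-Hopf solution of a
perturbed system.

\begin{theorem}\label{thm1}
Assume \eqref{ES}. There are constants $C,\varepsilon_0>0$, depending only on
$\Omega$ and $u_s$, such that for every $u_0\in L^2(\Omega)+L^4(\Omega)$ and
every $\eta$ with \eqref{data}, problem \eqref{NS} has a weak solution $u$ with
the following properties.
\begin{enumerate}
\item For all sufficiently large $t$,
\begin{equation}\label{mean}
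\frac1t\int_t^{2t}\|u(\tau)-u_s\|_\infty\,d\tau\le Ct^{-1/2}\big(1+m(u_0;t)\big).
\end{equation}
The right-hand side always tends to zero. It is $O(t^{-1/2})$ if
$u_0\in L^2+L^{3,\infty}$, and $o(t^{p/2-2})$ if $u_0\in L^p$, $3<p\le4$.
\item If $\ell(u_0)<\varepsilon_0$, then $[u-u_s]_{1/2}\le C\ell(u_0)$. In
particular,
\[
\|u(t)-u_s\|_\infty=o(t^{-1/2})\qquad\mbox{for every $u_0\in L^2+L^{3,\infty}_0$}.
\]
\end{enumerate}
\end{theorem}

The second assertion contains Theorems 1.1 and 1.2 of \cite{HM}. The next result
identifies the data that produce a given rate. It is in the spirit of Wiegner's
comparison \cite{W} of finite energy flows in $\R^n$ with the heat flow.

\begin{theorem}\label{thm2}
Let $u$ be the solution of Theorem \ref{thm1}, with $u_0\in L^2+L^{3,\infty}$.
\begin{enumerate}
\item $[u-u_s]_{1/2}=0$ if and only if $[e^{t\Delta}u_0]_{1/2}=0$.
\item For $1/2<\beta<1$ there is $C=C(\Omega,u_s,\beta)$ such that
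\[
C^{-1}[e^{t\Delta}u_0]_\beta\le[u-u_s]_\beta\le C[e^{t\Delta}u_0]_\beta ,
\]
the value $\infty$ being allowed.
\item If $u_0\in L^2+L^{3,\infty}_0$, then $[u-u_s]_1<\infty$ if and only if
$[e^{t\Delta}u_0]_1<\infty$.
\end{enumerate}
\end{theorem}

For example, the rate is $o(t^{-3/(2p)})$ if $u_0\in L^p$, $3/2<p\le3$ (and
$u_0\in L^2$ when $p<2$). This improves the $L^\infty$-rate of \cite{P}. If
$u_0$ is a steady flow of any size for the velocity $-\eta(0)$, the rate is
$O(t^{-1})$, by Lemma \ref{wake} applied to $u_0$.

At $\beta=1$ the wake of the body becomes visible. Let $u_\infty=ae_1$ with
$a>0$, and let
\[
F=-\int_{\partial\Omega}\mathbb T\nu\,dS,\qquad
\mathbb T=\nabla u_s+(\nabla u_s)^\top-p_s\mathbb I,
\]
be the force exerted by the steady flow on the body. With the heat kernel
$\mathcal G_t$, let
$\Gamma(\cdot,t)=\mathcal G_t\mathbb I+\nabla^2(-\Delta)^{-1}\mathcal G_t$ be
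the fundamental solution of the unsteady Stokes system, and put
\[
\Phi(x,t)=\int_t^\infty\Gamma(x-\tau u_\infty,\tau)F\,d\tau,\qquad
\Psi(y)=\int_{-\infty}^{y_1}\Gamma\big((s,y_2,y_3),1\big)\,ds .
\]

\begin{theorem}\label{thm3}
Let $u_\infty=ae_1$, $a>0$, and let $u$ be the solution of Theorem \ref{thm1}.
Suppose that $u_0\in L^2+L^{3,\infty}_0$ and $[e^{t\Delta}u_0]_1=0$, as is the
case for every $u_0\in L^{3/2}\cap L^2$. Then
\begin{equation}\label{profile}
\|u(t)-u_s-\Phi(t)\|_\infty=o(t^{-1}),
\end{equation}
\begin{equation}\label{limit}
\lim_{t\to\infty}t\,\|u(t)-u_s\|_\infty=\frac1a\sup_{y\in\R^3}|\Psi(y)F|
\ \ge\ \frac{F\cdot e_1}{4\pi a}>0 .
\end{equation}
If $F$ is parallel to $u_\infty$, the limit equals $|F|/(4\pi|u_\infty|)$.
\end{theorem}

Thus the rate in Finn's problem is exactly $t^{-1}$, and the leading term does
not depend on how the body was accelerated. The field $-\Phi(t)$ is the part of
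the steady wake that has not yet been formed at time $t$. This picture is
familiar from formal asymptotics at low Reynolds number, see \cite{LB}.

Two limitations should be stated. As in \cite{HM} and \cite{P}, the results
concern the weak solution that we construct, and uniqueness is not claimed.
Moreover, for $u_0\in L^{3,\infty}$ with $\ell(u_0)\ge\varepsilon_0$ we prove
\eqref{old} only in the averaged form \eqref{mean}; singularities at
arbitrarily late times are not excluded for such data.

Let us describe the proof and its sources. From \cite{HM} we take the idea of
subtracting a cut-off Oseen flow in the whole space and looking for a good
instant in a growing energy estimate. We truncate the data at the height
$t^{-1/2}$, following Calder\'on \cite{Ca} and Barker, Seregin and \v Sver\'ak
\cite{BSS}. The latter paper and \cite{AB} treat large critical data in $\R^3$;
for a class of large data around a body at rest, see \cite{IKL}. The div-curl
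lemma \cite{CLMS} lets us reach $L^4$. The passage from the energy to
\eqref{mean} is a version of the $L^1_tL^\infty_x$ estimate of Foias,
Guillop\'e and Temam \cite{FGT} and Tartar. Since $u_s$ is not small, the terms
containing it cannot be absorbed. We invert them by a lemma of Paley-Wiener type
(compare \cite{Gr}), proved by commuting with slowly varying cut-offs as in
Sj\"ostrand \cite{Sj}. For other approaches to steady flows that are not small,
see \cite{DN} and the work of Sazonov discussed in \cite{GH}. Finally, the
energy estimates at all heights of truncation, taken together, give a uniform
weak-$L^3$ bound, which controls the nonlinearity up to $\beta=1$.

Section \ref{pre} collects known facts. In section \ref{auxi} we introduce the
auxiliary functions and study $\Phi$. The weak solution and its energy estimates
are obtained in section \ref{weak}. Section \ref{lin} deals with the linearized
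problem and $L^\infty$-estimates, and the theorems are proved in the last
section.

\section{Preliminaries}\label{pre}

Functions on $\Omega$ are extended by zero unless stated otherwise, and
$\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We put
$\|g\|_{3,\infty}=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^{1/3}$. The spaces
$L^q_\sigma$ ($1<q<\infty$) and $H^1_{0,\sigma}$ are the closures in $L^q$ and
$H^1$ of the set $C^\infty_{0,\sigma}$ of solenoidal test fields on $\Omega$. A
field in $L^q(\Omega)$ lies in $L^q_\sigma$ exactly when its extension by zero
is solenoidal. The Helmholtz projections on $\Omega$ and $\R^3$ are $\PP$ and
$\PP_0$. Our convention for tensors is
$\langle y\otimes z,\nabla\varphi\rangle=\int(y\cdot\nabla\varphi)\cdot z$, so
that $\dv(y\otimes z)=y\cdot\nabla z$ when $\dv y=0$.

The constants $C,c$ depend only on $\Omega$, $u_s$ and the exponents involved.
Constants called $C_0$, those implicit in $O(\cdot)$, and the meaning of
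``large $t$'' may also depend on $u_0$ and $\eta$. None of them depends on the
approximation index $k$ used below.

If $u_\infty\neq0$, every solution of \eqref{NS-s} with finite Dirichlet
integral is smooth up to the boundary and satisfies
\begin{equation}\label{steady}
u_s\in L^q\ \ (2<q\le\infty),\qquad\nabla u_s\in L^q\ \ (4/3<q\le\infty),\qquad
F\cdot u_\infty=\int_\Omega|\nabla u_s|^2>0,
\end{equation}
see \cite[Sections X.6, X.7]{Ga}.

Let $T(t)$ be the Oseen semigroup, generated by
$\PP(\Delta-u_\infty\cdot\nabla)$ with the no-slip condition. For every
$u_\infty\in\R^3$ and all $t>0$,
\begin{align}
\|T(t)\PP g\|_r&\le Ct^{-\frac32(\frac1q-\frac1r)}\|g\|_q
&&(1<q\le r\le\infty,\ q<\infty),\label{d1}\\
\|T(t)\PP\dv G\|_r&\le Ct^{-\frac12-\frac32(\frac1q-\frac1r)}\|G\|_q
&&(3/2\le q\le r\le\infty,\ q<\infty).\label{d2}
\end{align}
Estimate \eqref{d1} and $\|\nabla T(t)\PP g\|_q\le Ct^{-1/2}\|g\|_q$, $1<q\le3$,
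are proved in \cite{KS}, \cite{ES}. The adjoint of $T(t)$ is the Oseen semigroup
for $-u_\infty$, so duality defines $T(t)\PP\dv$ and gives \eqref{d2} for $r=q$.
Composition with \eqref{d1} gives the rest.

If $w(0)\in L^2_\sigma$ and $g,G\in L^2(0,\bar t;L^2)$, then
$w(t)=T(t)w(0)+\int_0^tT(t-\tau)\PP(g-\dv G)\,d\tau$ is the unique variational
solution of the corresponding Oseen problem in
$C([0,\bar t];L^2_\sigma)\cap L^2(0,\bar t;H^1_{0,\sigma})$, and
\begin{equation}\label{lin-en}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\langle g,w\rangle+\langle G,\nabla w\rangle .
\end{equation}

We shall use $\|\PP_0g\|_{BMO}\le C\|g\|_\infty$ for $g\in L^4\cap L^\infty$,
and the div-curl estimate \cite{CLMS}
\begin{equation}\label{divcurl}
|\langle z\otimes V,\nabla w\rangle|\le C\|V\|_{BMO}\|z\|_2\|\nabla w\|_2
\end{equation}
for solenoidal $z\in L^2(\R^3)$, $w\in H^1(\R^3)$ and $V\in L^\infty(\R^3)$.

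Fix $R$ with $\R^3\setminus\Omega\subset B_R$, and $\phi\in C_0^\infty(B_{2R})$
equal to $1$ near $\overline{B_R}$. Let $\mathbb B$ be the Bogovskii operator of
$B_{2R}\setminus\overline{B_R}$. It inverts the divergence on functions of mean
zero and is bounded from $W^{j,q}_0$ to $W^{j+1,q}_0$, see
\cite[Chapter III]{Ga}. For solenoidal $g$ on $\R^3$ put
\[
\CC g=(1-\phi)g+\mathbb B[g\cdot\nabla\phi].
\]
This field is solenoidal, vanishes in $B_R$, equals $g$ outside $B_{2R}$, and
\begin{equation}\label{cut}
\|\CC g-g\|_{W^{j,q}(\R^3)}\le C\|g\|_{W^{j,q}(B_{2R})}
\end{equation}
for $j=0,1,2$, $1<q<\infty$, and also for $(j,q)=(0,\infty)$.

The function $\kappa(t)=\min\{t^{-3/4},t^{-11/10}\}$ is decreasing and
integrable. Splitting the integral at $t/2$ shows that, for $0\le\beta<11/10$
and locally integrable $\psi\ge0$ on $[0,\infty)$,
\begin{equation}\label{conv}
\begin{split}
\int_0^t\kappa(t-\tau)(1+\tau)^{-\beta}d\tau&\le C(1+t)^{-\beta},\\
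\limsup_{t\to\infty}t^\beta\int_0^t\kappa(t-\tau)\psi(\tau)d\tau
&\le C\limsup_{t\to\infty}t^\beta\psi(t).
\end{split}
\end{equation}

\begin{lemma}\label{m}
If $g\in L^p$, $2\le p\le4$, then $m(g;t)\le t^{(p-3)/2}\|g\|_p^p$, and
$m(g;t)=o(t^{(p-3)/2})$ when $p>2$. Moreover, as $t\to\infty$, $m(g;t)$ is
$o(t^{1/2})$ on $L^2+L^4$, $O(1)$ on $L^2+L^{3,\infty}$, and $o(1)$ on
$L^2+L^{3,\infty}_0$. On the last space $\ell(g)=0$.
\end{lemma}
\begin{proof}
The first statement follows from $\min\{y^2,ty^4\}\le t^{p/2-1}y^p$ and
dominated convergence. The second follows from the first, from
\begin{equation}\label{subadd}
m(g_1+g_2;t)\le16\big(m(g_1;t)+m(g_2;t)\big),
\end{equation}
and from the bound $m(g;t)\le6\|g\|_{3,\infty}^3$ given by the layer cake
formula. Finally, splitting $g$ at the height $t^{-1/2}$ gives
$t^{1/8}\|e^{t\Delta}g\|_4\le C\{m(g;t)^{1/2}+m(g;t)^{1/4}\}$.
\end{proof}

\section{Auxiliary functions}\label{auxi}

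Let $u_0\in L^2+L^4$. We set
\[
b=-\tfrac12\rot\big(\phi\,(\eta(t)-u_\infty)\times x\big),\qquad U=u_s+b,\qquad u=U+v .
\]
Then $U=-\eta$ on $\partial\Omega$, and $v=u-u_s$ for $t\ge T_0$. Problem
\eqref{NS} becomes
\begin{equation}\label{NS-v}
\partial_tv-\Delta v+\eta\cdot\nabla v+\dv(U\otimes v+v\otimes U+v\otimes v)
+\nabla(p-p_s)=f
\end{equation}
with $\dv v=0$, $v|_{\partial\Omega}=0$ and $v(0)=v_0:=u_0-U(0)$, where
\[
f=-\partial_tb+\Delta b-(\eta+U)\cdot\nabla b-(\eta-u_\infty+b)\cdot\nabla u_s .
\]
The force $f$ vanishes for $t>T_0$ and is bounded in $L^q$ for every $q>4/3$.
The extension of $v_0$ by zero is solenoidal, so $\PP_0v_0=v_0$. Since
$U(0)\in L^{5/2}$, Lemma \ref{m} and \eqref{subadd} give
\begin{equation}\label{mv}
m(v_0;t)\le16\,m(u_0;t)+O(t^{-1/4}).
\end{equation}

For $\lambda\in(0,1]\cup\{\infty\}$ we define
\[
a_\lambda=\PP_0\big(v_0\,1_{\{|x|>4R,\ |v_0|\le\lambda\}}\big),\quad
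V_\lambda(x,t)=(e^{t\Delta}a_\lambda)\Big(x-\int_0^t\eta\,d\tau\Big),\quad
W_\lambda=\CC V_\lambda ,
\]
and $H_\lambda=(\partial_t-\Delta+\eta\cdot\nabla)W_\lambda$. For $\lambda\le1$
we have $a_\lambda\in L^4\cap L^6$. In particular,
$W_1\in C([0,\infty);L^4_\sigma\cap L^6_\sigma)$ and
$\|W_1(t)\|_\infty\le C_0t^{-1/4}$.

\begin{lemma}\label{aux}
\begin{enumerate}
\item $H_\lambda$ is supported in $\overline{B_{2R}}$ and belongs to
$L^\infty_{loc}([0,\infty);L^6)$. For $t>T_0$ we have
$\|H_\lambda(t)\|_6\le C\|V_\lambda(t)\|_{W^{2,6}(B_{2R})}$.
\item $v_0-W_\lambda(0)\in L^2_\sigma$, and $v_0-W_\infty(0)\in L^q_\sigma$ for
$1<q\le2$. Moreover,
$W_1-W_\lambda\in C([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1_{0,\sigma})$.
\item If $t\ge1$ and $\lambda=t^{-1/2}$, then $\|a_\lambda\|_{BMO}\le C\lambda$ and
\[
\|a_1-a_\lambda\|_2^2+t\|a_\lambda\|_4^4\le C\sqrt t\,m(v_0;t),\qquad
t\|a_\lambda\|_6^2\le C\sqrt t\,m(v_0;t)^{1/3}.
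\]
\item Let $\bar u$ be the extension of $u_s$ by $-u_\infty$. Then
$a_\infty=u_0-\bar u+\zeta$, where $\zeta\in L^q(\R^3)$ for $1<q\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial_tV_\lambda=(\Delta-\eta\cdot\nabla)V_\lambda$, we have
\[
H_\lambda=(\CC-1)(\Delta-\eta\cdot\nabla)V_\lambda-(\Delta-\eta\cdot\nabla)(\CC-1)V_\lambda .
\]
Hence $\|H_\lambda\|_6\le C(1+|\eta|)\|V_\lambda\|_{W^{2,6}(B_{2R})}$ by
\eqref{cut}. The right-hand side stays bounded as $t\to0$, because $a_\lambda$
is solenoidal and irrotational, and therefore smooth, in $B_{4R}$. This proves 1.

The fields $v_0-a_\lambda$ and $a_1-a_\lambda$ are projections of $L^2$ fields,
and $v_0-a_\infty$ is the projection of an $L^2$ field with compact support.
Together with \eqref{cut} and the energy estimate for the heat equation, this
gives 2 and 4. Assertion 3 follows from the boundedness of $\PP_0$, the
definition of $m$, and $|v_0|^6\le\lambda^2|v_0|^4$ on $\{|v_0|\le\lambda\}$.
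\end{proof}

The next lemma computes the free evolution of $\bar u$. The bound
$O(t^{-3/4+\varepsilon})$ that follows from \eqref{steady} alone is not sharp,
because a segment of the wake of length $t$ has width only $\sqrt t$.

\begin{lemma}\label{wake}
Let $u_\infty=ae_1$, $a>0$; condition \eqref{ES} is not needed here. As
$t\to\infty$, we have $\Phi(t)=O(t^{-2})$ on bounded sets,
$\|\nabla\Phi(t)\|_\infty=O(t^{-3/2})$, and
\begin{gather}
\|(e^{t\Delta}\bar u)(\cdot-tu_\infty)+\Phi(t)\|_\infty=O(t^{-5/4}),\label{free}\\
t\|\Phi(t)\|_\infty\to a^{-1}\sup_y|\Psi(y)F|<\infty .\label{Phi-lim}
\end{gather}
Moreover, $\sup_y|\Psi(y)F|\ge F\cdot e_1/(4\pi)$ and
$\sup_y|\Psi(y)e_1|=1/(4\pi)$.
\end{lemma}
\begin{proof}
We use the classical bounds
$|\partial_t^i\nabla^j\Gamma(x,t)|\le C(|x|+\sqrt t)^{-3-j-2i}$ and write
$\Gamma_\tau(x)=\Gamma(x-\tau u_\infty,\tau)$. Given $x$ and $t\ge1$, put
$\bar\tau=\max\{t,x_1/a\}$ and $d=|x-\bar\tau u_\infty|$. Let $\tau\ge t$, and
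let $\theta$ lie between $\tau$ and $\bar\tau$. Then
$|x-\tau u_\infty|\ge\max\{d,a|\tau-\bar\tau|\}$ and
$\sqrt{\bar\tau}\le\sqrt\theta+|\tau-\bar\tau|$, so that
\begin{equation}\label{geom}
|x-\tau u_\infty|+\sqrt\theta\ge c\big(d+|\tau-\bar\tau|+\sqrt{\bar\tau}\big).
\end{equation}
Consequently,
\[
\Pi_j(x,t):=\int_t^\infty|\nabla^j\Gamma_\tau(x)|\,d\tau\le C(d+\sqrt{\bar\tau})^{-2-j}
\qquad(j=0,1).
\]
This gives the first two claims. It also gives
$\|\Pi_1(t)\|_\infty\le Ct^{-3/2}$ and, on integrating separately over $x_1<at$
and $x_1>at$,
\[
\|\Pi_1(t)\|_8^8\le Ct^{-21/2}+C\int_t^\infty\bar\tau^{-11}d\bar\tau\le Ct^{-10}.
\]

By \eqref{NS-s},
\[
\int_{\R^3}\Big(\nabla\bar u:\nabla\varphi+\big((u_\infty+\bar u)\cdot\nabla\bar u\big)\cdot\varphi\Big)dy
=\int_{\partial\Omega}\mathbb T\nu\cdot\varphi\,dS
\]
for solenoidal $\varphi\in C_0^\infty(\R^3)$, and by density for solenoidal
$\varphi\in H^1(\R^3)$. We take for $\varphi$ the columns of
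$\Gamma_\tau(x-\cdot)$. For
$Z(\tau)=\Gamma_\tau*\bar u=(e^{\tau\Delta}\bar u)(\cdot-\tau u_\infty)$ this yields
\[
\partial_\tau Z(x,\tau)=-\int_{\partial\Omega}\Gamma_\tau(x-y)\mathbb T\nu\,dS_y
+\sum_j\big(\partial_j\Gamma_\tau*(\bar u_j\bar u)\big)(x).
\]
We integrate over $(t,\infty)$ and use $Z(\tau)\to0$. Replacing
$\Gamma_\tau(x-y)$ by $\Gamma_\tau(x)$ in the first term produces $\Phi(x,t)$,
with an error at most $C\|\Pi_1(t)\|_\infty$. The second term contributes at most
$C\|\Pi_1(t)\|_8\|\bar u\|_{16/7}^2$. This proves \eqref{free}.

Next we replace the time argument $\tau$ of $\Gamma$ by $\bar\tau$ in the
definition of $\Phi$. By \eqref{geom} the error is at most
$C\int_\R|s|(|s|+\sqrt{\bar\tau})^{-5}ds\le Ct^{-3/2}$. Scaling then gives
\[
\Phi(x,t)=\frac1{a\bar\tau}\Psi\Big(\frac{x-tu_\infty}{\sqrt{\bar\tau}}\Big)F+O(t^{-3/2})
\]
uniformly in $x$. The upper bound in \eqref{Phi-lim} follows from
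$\bar\tau\ge t$. The lower bound follows by taking $x=tu_\infty+\sqrt t\,y$ with
$y$ fixed, for which $\bar\tau/t\to1$.

Finally, $\Gamma e_1=\mathcal G_te_1+\partial_1\nabla(-\Delta)^{-1}\mathcal G_t$
and Newton's theorem give $4\pi\Psi(y)e_1=Ae_1-n\,y/|y|$, where
\[
A=\frac{e^{-(y_2^2+y_3^2)/4}}{\sqrt{4\pi}}\int_{-\infty}^{y_1}e^{-s^2/4}ds\in[0,1],\qquad
n=\frac1{|y|^2}\int_{B_{|y|}}\mathcal G_1\le\min\Big\{\frac1{|y|^2},\frac{|y|}8\Big\}.
\]
Thus $n\le1/4$ and $n|y|\le1/2$. If $y_1\le1/4$, then $A\le3/4$, so $A+n\le1$.
If $y_1>1/4$, then $n\le2y_1/|y|$, so $|e_1-ny/|y||\le1$, and we use convexity
in $A$. In both cases $|4\pi\Psi(y)e_1|\le1$. On the other hand,
$4\pi\Psi(y_1e_1)e_1\to e_1$ as $y_1\to\infty$. Since $\Psi$ is symmetric, both
remaining claims follow.
\end{proof}

\section{Weak solution}\label{weak}

\begin{definition}\label{def-weak}
We call $u=U+v$ a weak solution of \eqref{NS} if \eqref{NS-v} holds when tested
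with solenoidal fields in $C_0^\infty(\Omega\times(0,\infty))$, and $w=v-W_1$
has the following properties. It belongs to
$C_w([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1_{0,\sigma})$, tends to
$w(0)=v_0-W_1(0)$ in $L^2$ as $t\to0$, and satisfies, for all $t>0$,
\begin{equation}\label{EI}
\begin{split}
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,d\tau
&\le\frac12\|w(0)\|_2^2+\int_0^t\langle f-H_1,w\rangle\,d\tau\\
&\quad+\int_0^t\langle U\otimes W_1+v\otimes(U+W_1),\nabla w\rangle\,d\tau .
\end{split}
\end{equation}
\end{definition}

We use Leray's regularization. Let $J_k$ be convolution on $\R^3$ with a
standard mollifier of radius $1/k$. It preserves solenoidality and is a
contraction in every $L^q$. In \eqref{NS-v} we replace $v\otimes v$ by
$J_kv^k\otimes v^k$, and we write $w^k_\lambda=v^k-W_\lambda$. The equation then
reads, for $0\le s\le t$,
\begin{equation}\label{IE}
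\begin{split}
w^k_\lambda(t)&=T(t-s)w^k_\lambda(s)+\int_s^tT(t-\tau)\PP\big(f-H_\lambda-\dv G^k_\lambda\big)d\tau,\\
G^k_\lambda&=(\eta-u_\infty)\otimes w^k_\lambda+U\otimes v^k+v^k\otimes U+J_kv^k\otimes v^k .
\end{split}
\end{equation}
These equations are equivalent for different $\lambda$. Indeed, by Lemma
\ref{aux}, $W_1-W_\lambda$ is the variational solution of the Oseen problem with
force $H_1-H_\lambda-\dv((\eta-u_\infty)\otimes(W_1-W_\lambda))$. As initial
values we choose $w_1^k(0)\in C^\infty_{0,\sigma}$ tending to $v_0-W_1(0)$ in
$L^2$.

\begin{proposition}\label{exist}
Equation \eqref{IE} has a solution
$w_1^k\in C([0,\infty);L^2_\sigma\cap L^6_\sigma)$, bounded uniformly in $k$ in
$L^\infty(0,\bar t;L^2)\cap L^2(0,\bar t;H^1)$ for every $\bar t<\infty$. Along a
subsequence, $w^k_1(t)\rightharpoonup w_1(t)$ in $L^2$ for every $t$, and
$u=U+W_1+w_1$ is a weak solution. The limits $w_\lambda=v-W_\lambda$ satisfy
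\eqref{IE}, without $J_k$, when tested with $C^\infty_{0,\sigma}$, and the
corresponding tensors $G_\lambda$ belong to $L^{4/3}(0,\bar t;L^2)$.
\end{proposition}
\begin{proof}
For fixed $k$ the map $w^k_1\mapsto G^k_1$ is Lipschitz on bounded sets of
$L^2\cap L^6$, with values in the same space. Thus \eqref{d2} with $r=q$ and the
contraction principle give a local solution, which continues as long as its norm
is finite. We have $\langle y\otimes w,\nabla w\rangle=0$ for bounded solenoidal
$y$ and $w\in H^1_{0,\sigma}$. Hence \eqref{lin-en} gives
\begin{equation}\label{EE}
\begin{split}
&\frac12\frac d{dt}\|w^k_\lambda\|_2^2+\|\nabla w^k_\lambda\|_2^2
=\langle f-H_\lambda,w^k_\lambda\rangle+\langle Q^k_\lambda,\nabla w^k_\lambda\rangle,\\
&Q^k_\lambda=U\otimes W_\lambda+v^k\otimes U+J_kv^k\otimes W_\lambda .
\end{split}
\end{equation}
Since $\|Q^k_1\|_2\le C_0(1+t^{-1/4})(1+\|w^k_1\|_2)$, Gronwall's lemma gives the
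uniform bound. It follows that, for fixed $k$, $\|J_kv^k\|_\infty$ is bounded on
bounded time intervals, so that $\|G_1^k\|_6$ grows at most linearly in
$\|w_1^k\|_6$. By \eqref{d2} and the singular Gronwall lemma, $\|w^k_1\|_6$
cannot blow up. The solution is therefore global.

By $\|w\|_4^2\le C\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$, the tensors $G^k_\lambda$
are bounded in $L^{4/3}(0,\bar t;L^2)$. Hence $\partial_tw^k_1$ is bounded in
$L^{4/3}(0,\bar t;(H^1_{0,\sigma})^*)$. The usual compactness argument (see, for
instance, \cite[Lemma 4.2]{HM}) gives a subsequence that converges weakly in
$L^2$ at every time, weakly in $L^2(0,\bar t;H^1)$, and strongly in
$L^2(0,\bar t;L^2(B_L))$, for all $\bar t$ and $L$. The last convergence also
holds for $J_kw_1^k$. Thus $G^k_\lambda\rightharpoonup G_\lambda$ in
$L^{4/3}(0,\bar t;L^2)$. We may pass to the limit in the differential equation,
and also in \eqref{IE}, because $\nabla T(t-\tau)^*\varphi$ is bounded in $L^2$
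for $\varphi\in C^\infty_{0,\sigma}$.

Finally, $w_1^k$ and $J_kw_1^k$ are bounded in $L^4(0,\bar t;L^3)$, while $U$ and
$W_1$ can be approximated in $L^4(0,\bar t;L^6)$ by bounded functions with
compact support. Also $J_kW_1\to W_1$ in $L^4(0,\bar t;L^4)$. Therefore $Q^k_1$
converges strongly in $L^2(0,\bar t;L^2)$, and \eqref{EE} implies \eqref{EI}.
The strong continuity at $t=0$ follows from \eqref{EI} and the weak continuity.
\end{proof}

From now on $u=U+v$ is this solution, and \eqref{ES} is assumed.

\begin{proposition}\label{energy}
\begin{enumerate}
\item There is a function $\Lambda$, independent of $k$, with
\[
\Lambda(t)\le C\big(m(u_0;t)+m(u_0;t)^{1/3}\big)+o(1)\qquad(t\to\infty),
\]
such that for large $t$ and $\lambda=t^{-1/2}$,
\begin{equation}\label{en1}
\sup_{T_0\le\tau\le2t}\Big(\|w^k_\lambda(\tau)\|_2^2+t\|W_\lambda(\tau)\|_4^4\Big)
+\int_{T_0}^{2t}\|v^k\|_6^2\,d\tau\le\sqrt t\,\Lambda(t).
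\end{equation}
\item There is $\varepsilon_1=\varepsilon_1(\Omega,u_s)\in(0,1]$ such that, if
$\ell(u_0)<\varepsilon\le\varepsilon_1$, then for large $t$,
\begin{equation}\label{en2}
\int_{t/4}^{t/2}\|v^k\|_6^2\,d\tau\le C\varepsilon^2\sqrt t .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the indices $k,\lambda$. After time $T_0$ we have $f=0$ and
\[
Q=w\otimes u_s+(u_s\otimes W+W\otimes u_s+JW\otimes W)+Jw\otimes(W-V)+Jw\otimes V .
\]
We estimate the first term by \eqref{ES} and the last by \eqref{divcurl}. The
bracket is bounded in $L^2$ by $C(\|V\|_6+\|V\|_4^2)$. By \eqref{cut} and Lemma
\ref{aux},
\begin{gather*}
\|Jw\otimes(W-V)\|_2\le\|w\|_6\|W-V\|_3\le C\|V\|_6\|\nabla w\|_2,\\
|\langle H,w\rangle|\le C\|V\|_{W^{2,6}(\R^3)}\|\nabla w\|_2 .
\end{gather*}
Since $\mu<1$ and $\|v\|_6\le C(\|\nabla w\|_2+\|V\|_6)$, we deduce from
\eqref{EE} that
\begin{equation}\label{DI}
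\frac d{d\tau}\|w\|_2^2+c\|v\|_6^2
\le C\Big(\|V\|_{BMO}^2\|w\|_2^2+\|V\|_4^4+\|V\|_{W^{2,6}(\R^3)}^2\Big)
\end{equation}
for almost every $\tau>T_0$ at which $\|V(\tau)\|_6\le c$.

Let $\lambda=t^{-1/2}$. By Lemmas \ref{m} and \ref{aux}, $\|a_\lambda\|_6\to0$ as
$t\to\infty$. So for large $t$, \eqref{DI} holds on $(T_0,\infty)$. Since
$T_0\ge1$, its right-hand side is at most
$C(t^{-1}\|w\|_2^2+\|a_\lambda\|_4^4+\|a_\lambda\|_6^2)$. Moreover,
$\|w^k_\lambda(T_0)\|_2\le C_0+C\|a_1-a_\lambda\|_2$. Gronwall's lemma on
$(T_0,2t)$ and Lemma \ref{aux} give \eqref{en1} with
$\Lambda(t)=C(m(v_0;t)+m(v_0;t)^{1/3})+C_0t^{-1/2}$. In view of \eqref{mv},
assertion 1 follows.

Now let $\lambda=\infty$. Since $\bar u\in L^{5/2}$ and $\zeta\in L^2$, we have
$\ell(a_\infty)=\ell(u_0)<\varepsilon$. By the smoothing of the heat semigroup,
for large $\tau$,
\[
\|V\|_4\le\varepsilon\tau^{-1/8},\qquad
\|V\|_{W^{2,6}(\R^3)}\le C\varepsilon\tau^{-1/4},\qquad
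\|V\|_\infty\le C\varepsilon\tau^{-1/2}.
\]
If $\varepsilon_1$ is small, \eqref{DI} shows that $y=\|w\|_2^2$ satisfies
\[
y'+c\|v\|_6^2\le\frac y{4\tau}+C\varepsilon^2\tau^{-1/2}
\]
for large $\tau$. Multiplication by $\tau^{-1/4}$ and integration give
$y\le C_0\tau^{1/4}+C\varepsilon^2\tau^{1/2}$. Integrating the same inequality
over $(t/4,t/2)$, we obtain \eqref{en2}.
\end{proof}

\section{Linearized problem and $L^\infty$-estimates}\label{lin}

We set
\[
K(t)z=T(t)\PP\dv(u_s\otimes z+z\otimes u_s),\qquad
(\K z)(t)=\int_0^tK(\sigma)z(t-\sigma)\,d\sigma .
\]
Then
\begin{equation}\label{K}
\|K(t)z\|_r\le C\kappa(t)\|z\|_q\qquad\mbox{for $q,r\in[6,\infty]$ with
$\frac1r\le\frac1q+\frac1{12}$}.
\end{equation}
Indeed, $\|u_s\otimes z\|_p\le C\|z\|_q$ whenever $0\le1/p-1/q<1/2$, by
\eqref{steady}. We apply \eqref{d2} from $L^p$ to $L^r$, with $1/p=1/r+1/6$ for
$t\le1$ and $1/p=1/r+2/5$ for $t\ge1$.

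The constant in \eqref{K} need not be small. The following lemma replaces
smallness by \eqref{ES}.

\begin{lemma}\label{volterra}
Let $z\in C([0,\bar t];L^6_\sigma)$ and $g=z+\K z$. Let $r\in\{6,\infty\}$, and
let $\omega(t)=(1+t)^\beta$ with $0\le\beta<11/10$, or $\omega(t)=t^{1/4}$. Then
\begin{equation}\label{wt}
\sup_{0<t\le\bar t}\omega(t)\|z(t)\|_r\le C\sup_{0<t\le\bar t}\omega(t)\|g(t)\|_r ,
\end{equation}
with $C$ independent of $\bar t$. If $z\in C([0,\infty);L^6_\sigma)$ and
$\|g(t)\|_\infty$ is locally bounded on $[0,\infty)$, then
\begin{equation}\label{wt-lim}
[z]_\beta\le C[g]_\beta\qquad(0\le\beta\le1).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: square integrable norms in time.} Put $y=-\K z$, so that $z=g+y$.
Since $u_s\in L^3$, we may apply \eqref{lin-en} to $y$. By \eqref{ES},
\[
\frac12\frac d{dt}\|y\|_2^2+(1-\mu)\|\nabla y\|_2^2\le2\|u_s\|_3\|g\|_6\|\nabla y\|_2,
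\qquad y(0)=0 .
\]
The Sobolev inequality gives, for every $z\in C([0,\bar t];L^6_\sigma)$,
\begin{equation}\label{L2}
\|z\|_{L^2(0,\bar t;L^6)}\le C\|z+\K z\|_{L^2(0,\bar t;L^6)} .
\end{equation}

\emph{Step 2: $r=6$, $\omega=1$.} Extend $z$ and $g$ by zero in time. For
$L\ge2$, let $|z|_L$ be the supremum of $\|z\|_{L^2(I;L^6)}$ over the intervals
$I$ of length $L$. Put
\[
\gamma_L=\int_0^\infty\kappa(\sigma)\min\{1,\sigma/L\}\,d\sigma ,
\]
which tends to zero as $L\to\infty$. Given $I$, let
$\chi(t)=\max\{0,1-\operatorname{dist}(t,I)/L\}$. Then
\begin{equation}\label{comm}
(1+\K)(\chi z)(t)=\chi(t)g(t)+\int_0^tK(\sigma)\{\chi(t-\sigma)-\chi(t)\}z(t-\sigma)\,d\sigma .
\end{equation}
For fixed $\sigma$, the factor in braces is bounded by $\min\{1,\sigma/L\}$ and
vanishes for $t$ outside six intervals of length $L$. Thus \eqref{L2},
\eqref{K} and Minkowski's inequality give $|z|_L\le C|g|_L+C\gamma_L|z|_L$, with
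$C$ independent of $L$. We fix $L$ large and obtain $|z|_L\le C\sup\|g\|_6$.
Since $\kappa$ is decreasing, for every $\varepsilon>0$,
\[
\|z(t)\|_6\le\|g(t)\|_6+C\Big(\int_0^\varepsilon\kappa\Big)\sup\|z\|_6
+C\sqrt L\sum_{j\ge0}\kappa(\varepsilon+jL)\,|z|_L .
\]
A small $\varepsilon$ gives \eqref{wt} in this case.

\emph{Step 3: $r=6$, $\omega=(1+t)^\beta$.} We use \eqref{comm} with
$\chi(t)=(L+t)^\beta$, for a new parameter $L$. By Step 2, it suffices to show
that
\[
\sup_{t>0}\int_0^t\kappa(\sigma)\Big(\frac{\chi(t)}{\chi(t-\sigma)}-1\Big)d\sigma\to0
\qquad(L\to\infty).
\]
The range $\sigma\le(L+t)/2$ contributes at most $C\gamma_L$. The rest
contributes at most
\[
C(L+t)^{\beta-11/10}\int_0^t(L+\tau)^{-\beta}d\tau
\le C(L+t)^{\max\{1,\beta\}-11/10}\log(L+t),
\]
which also tends to zero uniformly in $t$.

\emph{Step 4: $r=\infty$, $\omega=(1+t)^\beta$.} The function $y=z-g+\K g$ solves
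$y+\K y=\K^2g$. We use \eqref{K} with $(q,r)=(\infty,12)$ and $(12,6)$, together
with \eqref{conv} and Step 3, to get
$\sup\omega\|y\|_6\le C\sup\omega\|g\|_\infty$. Now $z=g-\K g+\K^2g-\K y$, and
\eqref{K} with $(q,r)=(\infty,\infty)$ and $(6,\infty)$ gives \eqref{wt}.

\emph{Step 5: the remaining assertions.} For $\omega=t^{1/4}$, note that
$\int_0^t\kappa(t-\tau)\tau^{-1/4}d\tau\le C(1+t)^{-1/4}$, and apply the case
$\beta=1/4$ to the equation $(1+\K)(z-g)=-\K g$.

To prove \eqref{wt-lim}, recall that the Volterra operator $1+\K$, whose kernel
is integrable, is invertible on $C([0,\bar t];L^6_\sigma)$ for every $\bar t$.
With a continuous cut-off in time, write $g=g_1+g_2$, where $g_1=0$ for
$t\ge s+1$ and $g_2=0$ for $t\le s$. Split $z$ accordingly. We apply \eqref{wt}
with the exponent $21/20$ to the first part and with $\beta$ to the second. This
gives $[z]_\beta\le C\sup_{t\ge s}(1+t)^\beta\|g(t)\|_\infty$, and we let
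$s\to\infty$.
\end{proof}

\begin{lemma}\label{local}
There are $c_1,C_1>0$, depending only on $\Omega$ and $u_s$, such that if
$T_0\le s<t$ and $(t-s)\|v^k(s)\|_6^4\le c_1$, then
\[
\|v^k(t)\|_\infty\le C_1(t-s)^{-1/4}\|v^k(s)\|_6\le(t-s)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $z=v^k(s+\cdot)\in C([0,\infty);L^6_\sigma)$ and $A=\|z(0)\|_6$. Adding
Duhamel's formula for $W_1$ to \eqref{IE}, we find
\[
(z+\K z)(\sigma)=T(\sigma)z(0)-\int_0^\sigma T(\sigma-\tau)\PP\dv(J_kz\otimes z)\,d\tau .
\]
By \eqref{d2}, the $L^r$-norm of the integrand is at most
$C(\sigma-\tau)^{-3/4}\|J_kz\|_r\|z\|_6$ for $r=6,\infty$. Hence, by \eqref{wt},
$Z(\sigma)=\sup_{[0,\sigma]}\|z\|_6$ satisfies $Z\le C(A+\sigma^{1/4}Z^2)$. If
$c_1$ is small, continuity gives $Z(t-s)\le2CA$.

Let $Y=\sup_{0<\sigma\le t-s}\sigma^{1/4}\|z(\sigma)\|_\infty$. It is finite by
\eqref{wt}, since $\|J_kz\|_\infty$ is bounded for fixed $k$. Using \eqref{wt}
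again, we get $Y\le CA+C(t-s)^{1/4}AY$. For small $c_1$ this gives $Y\le C_1A$.
We finally decrease $c_1$ so that $C_1c_1^{1/4}\le1$.
\end{proof}

\begin{proposition}\label{FGT}
For $t\ge2T_0$,
\[
\int_t^{2t}\|v^k\|_\infty\,d\tau\le\sqrt{2t}+c_1^{-1/2}\int_{t/2}^{2t}\|v^k\|_6^2\,d\tau .
\]
\end{proposition}
\begin{proof}
Let $\tau\in(t,2t)$ and $M=\|v^k(\tau)\|_\infty$. If $M^{-2}<\sigma<t/2$, then
Lemma \ref{local} forces $\sigma\|v^k(\tau-\sigma)\|_6^4>c_1$. Therefore
\[
2M=\int_{M^{-2}}^\infty\sigma^{-3/2}d\sigma
\le2\sqrt{2/t}+\int_0^{t/2}\sigma^{-3/2}\,1_{\{\sigma\|v^k(\tau-\sigma)\|_6^4>c_1\}}\,d\sigma .
\]
We integrate in $\tau$ and put $s=\tau-\sigma\in(t/2,2t)$. For fixed $s$, the
integral of $\sigma^{-3/2}$ over $\sigma>c_1\|v^k(s)\|_6^{-4}$ equals
$2c_1^{-1/2}\|v^k(s)\|_6^2$. The assertion follows.
\end{proof}

\section{Proof of main theorems}\label{main}

\begin{proof}[Proof of Theorem \ref{thm1}]
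By weak convergence, $\|v(t)\|_\infty\le\liminf_k\|v^k(t)\|_\infty$ for every
$t$. Thus Proposition \ref{FGT}, \eqref{en1} and Fatou's lemma give
\eqref{mean}.

Let $\ell(u_0)<\varepsilon<\varepsilon_0\le\varepsilon_1$. By \eqref{en2}, for
large $t$ and every $k$ there is $s\in(t/4,t/2)$ with
$\|v^k(s)\|_6\le C\varepsilon t^{-1/4}$. If $\varepsilon_0$ is small, Lemma
\ref{local} applies and gives $\|v^k(t)\|_\infty\le C\varepsilon t^{-1/2}$. We
let $k\to\infty$, $t\to\infty$ and $\varepsilon\downarrow\ell(u_0)$, in this
order. The remaining statements are contained in Lemma \ref{m}.
\end{proof}

From now on we write $V,W,H,w,G$ for
$V_\infty,W_\infty,H_\infty,w_\infty,G_\infty$.

\begin{proposition}\label{compare}
Let $u_0\in L^2+L^{3,\infty}$, $[v]_{1/2}=0$ and $1/2\le\beta\le1$. If $\beta=1$,
assume also that $u_0\in L^2+L^{3,\infty}_0$. Then
$C^{-1}[V]_\beta\le[v]_\beta\le C[V]_\beta$.
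\end{proposition}
\begin{proof}
\emph{Step 1: a weak-$L^3$ bound.} Put
\[
\delta(s)=\sup_{t\ge s}t^{1/2}\|v(t)\|_\infty,\qquad E(s)=\sup_{t\ge s}\|v(t)\|_{3,\infty}.
\]
Let $s\ge T_0$ be so large that $\delta(s)\le1$ and \eqref{en1} holds from time
$s$ on, and let $t\ge s$. If $\lambda>t^{-1/2}$, the set $\{|v(t)|>\lambda\}$ is
null. If $\lambda\le t^{-1/2}$, we use \eqref{en1} with $\lambda^{-2}$ in place
of $t$ and let $k\to\infty$. This gives
\[
|\{|v(t)|>\lambda\}|\le4\lambda^{-2}\|w_\lambda(t)\|_2^2+16\lambda^{-4}\|W_\lambda(t)\|_4^4
\le20\lambda^{-3}\Lambda(\lambda^{-2}).
\]
Hence $E(s)^3\le20\sup_{t\ge s}\Lambda(t)$. By Lemma \ref{m}, $E(s)$ is bounded,
and it tends to zero in the case $\beta=1$.

\emph{Step 2: the equation.} Let $z=v(s+\cdot)$. By Step 1 it is bounded in
$L^q$ for $3<q\le\infty$. The limit form of \eqref{IE} reads
\begin{equation}\label{eq-z}
z+\K z+N=W(s+\cdot)+S-I,
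\end{equation}
where $S(t)=T(t)w(s)$ and
\[
N(t)=\int_0^tT(t-\tau)\PP\dv(z\otimes z)\,d\tau,\qquad
I(t)=\int_0^tT(t-\tau)\PP H(s+\tau)\,d\tau .
\]
The integrals converge in $L^6$ and are continuous in $t$. Thus
$z\in C([0,\infty);L^6_\sigma)$, and Lemma \ref{volterra} is applicable.
Comparing \eqref{IE} for the initial times $0$ and $s$, we see that
\[
S(t)=T(s+t)w(0)+\int_0^sT(s+t-\tau)\PP(f-H-\dv G)\,d\tau .
\]
Here $w(0)\in L^{15/11}_\sigma$, $f-H\in L^1(0,s;L^{15/11})$ and
$G\in L^1(0,s;L^2)$. By \eqref{d1} and \eqref{d2},
\begin{equation}\label{S}
\|S(t)\|_\infty=O(t^{-11/10}).
\end{equation}
Since $H$ has bounded support, we may use \eqref{d1} with $q=6$ for short times
and with $q=10/9$ for long times. This gives
\begin{equation}\label{I}
\begin{split}
&\|I(t)\|_6+\|I(t)\|_\infty\le C\int_0^t\kappa(t-\tau)\|H(s+\tau)\|_6\,d\tau,\\
&\|H(t)\|_6\le C\|V(t)\|_{L^\infty(B_{2R})}+Ct^{-1/2}\|V(t/2)\|_\infty\qquad(t>T_0),
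\end{split}
\end{equation}
where the second line comes from Lemma \ref{aux} and the gradient estimates of
the heat semigroup.

\emph{Step 3: the nonlinear term.} Let
$X(t)=\sup_{0\le\tau\le t}(1+\tau)^\beta\|z(\tau)\|_\infty$. We claim that
\begin{equation}\label{N}
(1+t)^\beta\|N(t)\|_\infty\le\rho(s)X(t),\qquad\mbox{where }\lim_{s\to\infty}\rho(s)=0 .
\end{equation}
Write $E=E(s)$ and $\delta=\delta(s)$. For $|\theta|<1$ and $q=3/(1-\theta)$,
interpolation gives $\|z\|_{2q}^2\le CE^{1-\theta}\|z\|_\infty^{1+\theta}$. By
\eqref{d2}, the integrand of $N$ is bounded in $L^\infty$ by
\begin{equation}\label{integrand}
C(t-\tau)^{-1+\theta/2}E^{1-\theta}\|z(\tau)\|_\infty^{1+\theta}.
\end{equation}
Note also that $\|z(\tau)\|_\infty\le\delta(1+\tau)^{-1/2}$.

If $\beta<1$, we take $\theta=1-\beta$. Since $\beta+\theta/2<1$,
\[
\|N(t)\|_\infty\le CE^\beta\delta^\theta X(t)\int_0^t(t-\tau)^{-1+\theta/2}(1+\tau)^{-\beta-\theta/2}d\tau
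\le\frac{CE^\beta\delta^\theta X(t)}{(1+t)^\beta}.
\]
Let $\beta=1$. With $\theta=1/2$, the part $\tau\ge t/2$ of the integral, or the
whole integral if $t\le1$, is at most $C(E\delta)^{1/2}X(t)(1+t)^{-1}$. For
$t\ge1$ and $\tau\le t/2$ we use both $\theta=1/2$ and $\theta=-1/2$. With
$X=X(t)$, this part is at most
\[
C\int_0^\infty\min\Big\{\frac{E^{1/2}X^{3/2}}{t^{3/4}\tau^{3/2}},\,
\frac{E^{3/2}X^{1/2}}{t^{5/4}\tau^{1/2}}\Big\}d\tau=\frac{4CEX}t .
\]
Together with Step 1, this proves \eqref{N}.

It follows that
\begin{equation}\label{N0}
[N]_\beta=0\qquad\mbox{if }[v]_\beta<\infty .
\end{equation}
Indeed, let $s'>s$. The part $\tau<s'-s$ of $N$ is $O(t^{-5/4})$, by
\eqref{integrand} with $\theta=-1/2$. To the rest we apply \eqref{N} with $s'$ in
place of $s$. Thus $[N]_\beta\le\rho(s')\sup_{t\ge s'}t^\beta\|v(t)\|_\infty$,
and we let $s'\to\infty$.

\emph{Step 4: the upper bound.} Suppose $[V]_\beta<\infty$, and let $g$ be the
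right-hand side of \eqref{eq-z}. It is locally bounded in $L^\infty$ on
$[0,\infty)$, because the left-hand side is. By \eqref{cut}, \eqref{conv},
\eqref{S} and \eqref{I}, we have $[g]_\beta\le C[V]_\beta$. From \eqref{wt} and
\eqref{N} we get
\[
X(t)\le C\sup_{\tau\ge0}(1+\tau)^\beta\|g(\tau)\|_\infty+C\rho(s)X(t).
\]
Taking $s$ large, we conclude that $[v]_\beta<\infty$. Then \eqref{wt-lim} and
\eqref{N0} give $[v]_\beta\le C[g-N]_\beta\le C[V]_\beta$.

\emph{Step 5: the lower bound.} Suppose $[v]_\beta<\infty$. By \eqref{eq-z}, we
have $V(s+\cdot)=y_1+y_2$ on $\R^3$, where
\[
y_1=z+\K z+N-S,\qquad y_2=(V-W)(s+\cdot)+I .
\]
By \eqref{conv}, \eqref{K}, \eqref{S} and \eqref{N0}, $[y_1]_\beta\le C[v]_\beta$.
If $[V]_\alpha<\infty$ for some $\alpha\in[1/2,1]$, then
$\|y_2(t)\|_6=O(t^{-\alpha})$ by \eqref{cut} and \eqref{I}. Since $V(s+2t)$ is a
translate of $e^{t\Delta}V(s+t)$, we obtain
\begin{equation}\label{boot}
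\|V(s+2t)\|_\infty\le\|y_1(t)\|_\infty+Ct^{-1/4}\|y_2(t)\|_6
=\|y_1(t)\|_\infty+O(t^{-\alpha-1/4}).
\end{equation}
Thus $\alpha$ may be replaced by $\min\{\beta,\alpha+1/4\}$. We can start from
$\alpha=1/2$, because $a_\infty\in L^2+L^{3,\infty}$, and we reach $\alpha=\beta$
in at most two steps. Then \eqref{boot} gives $[V]_\beta\le C[v]_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{aux} and \ref{wake},
$\|e^{t\Delta}(a_\infty-u_0)\|_\infty=O(t^{-1})$; in the landing case
$\bar u=0$. Hence $[V]_\beta=[e^{t\Delta}u_0]_\beta$ for $\beta<1$, and $[V]_1$
is finite exactly when $[e^{t\Delta}u_0]_1$ is.

Suppose $[e^{t\Delta}u_0]_{1/2}=0$. The norm $\|e^{t\Delta}u_0\|_{3,\infty}$ is
bounded for $t\ge1$, and $\|g\|_4\le C\|g\|_{3,\infty}^{3/4}\|g\|_\infty^{1/4}$.
Therefore $\ell(u_0)=0$, and $[v]_{1/2}=0$ by Theorem \ref{thm1}. The converse is
Proposition \ref{compare} with $\beta=1/2$. This proves assertion 1.

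Let $\beta>1/2$. If one of $[v]_\beta$ and $[e^{t\Delta}u_0]_\beta$ is finite,
then $[v]_{1/2}=0$, either trivially or by assertion 1. Proposition
\ref{compare} now gives assertions 2 and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $u_0\in L^{3/2}$, then $[e^{t\Delta}u_0]_1=0$ by the $L^{3/2}$-$L^\infty$
estimate and density. We turn to the general case. Since
$\int_0^t\eta\,d\tau-tu_\infty$ is constant for $t\ge T_0$, assertion 4 of Lemma
\ref{aux}, \eqref{free} and the bound on $\nabla\Phi$ give
\[
[V-\Phi]_1=0 .
\]
By Lemma \ref{wake}, $tV(t)$ is therefore bounded for $t\ge1$ and tends to zero
uniformly on bounded sets. Hence $[V-W]_1=0$ by \eqref{cut}, and $[I]_1=0$ by
\eqref{I} and \eqref{conv}.

Theorem \ref{thm2} gives $[v]_1<\infty$, so the proof of Proposition
\ref{compare} applies with $\beta=1$, and $[N]_1=[S]_1=0$. By \eqref{eq-z},
\[
(1+\K)\big(z-W(s+\cdot)\big)=S-I-N-\K\big(W(s+\cdot)\big).
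\]
As in the proof of \eqref{K},
\[
\|K(\sigma)W(t)\|_\infty\le C\kappa(\sigma)\big(\|u_s\otimes W(t)\|_6+\|u_s\otimes W(t)\|_{5/2}\big).
\]
The last factor is $o(t^{-1})$ by dominated convergence, since $tW(t)$ is bounded
and tends to zero pointwise. By \eqref{conv}, $[\K(W(s+\cdot))]_1=0$. Now
\eqref{wt-lim} yields $[v-W]_1=0$, and \eqref{profile} follows.

Finally, \eqref{limit} and the value of the limit for $F$ parallel to $u_\infty$
follow from Lemma \ref{wake} and \eqref{steady}. Here it does not matter whether
the norm of $\Phi$ is taken over $\Omega$ or over $\R^3$, because
$\Phi=O(t^{-2})$ on the body.
\end{proof}

\end{document}
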